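\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lm}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Crofton formulas and intersection bodies of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove Rolf Schneider's conjecture that the Busemann area of a generic normed space of dimension $n\ge 3$ satisfies no Crofton formula with a positive measure. In fact, for $n\ge 3$ the intersection body of an origin-symmetric convex polytope is never the unit ball of a subspace of $L_1$. \end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the unit ball of a norm $\|\cdot\|$ on $\R^n$, and let $\kappa_k$ be the volume of the Euclidean unit ball of $\R^k$. If a set $M$ lies in a translate of a $k$-dimensional subspace $E$, its {\it Busemann volume} is
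$$\beta_k(M)=\kappa_k\frac{\vol_k(M)}{\vol_k(K\cap E)}.$$
This is the $k$-dimensional Hausdorff measure of $M$ for the metric given by the norm \cite{Busemann1947}. One calls $\beta_{n-1}$ the {\it Busemann area}. By a {\it Crofton measure} for $\beta_k$ we mean a positive $\sigma$-finite Borel measure $\mu$ on the set of $(n-k)$-dimensional affine subspaces such that
\begin{equation}\label{crofton}
\beta_k(M)=\int \#(M\cap F)\,d\mu(F)
\end{equation}
for all $k$-dimensional compact convex sets $M$. In Euclidean space such measures are supplied by classical integral geometry.

For other norms their existence is a question about intersection bodies. Put
$$\Phi_K(\xi)=\frac{\vol_{n-1}(K\cap\xi^{\perp})}{|\xi|},\qquad N_K(\xi)=\frac1{\Phi_K(\xi)},\qquad \xi\neq0,$$
where $|\cdot|$ is the Euclidean norm. Busemann \cite{Busemann1949} proved that $N_K$ is a norm. Its unit ball is the {\it intersection body} of $K$ in the sense of Lutwak \cite{Lutwak1988}. The Busemann area has a Crofton measure exactly when $N_K$ embeds isometrically into $L_1$, that is, when
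\begin{equation}\label{levy}
N_K(\xi)=\int_{S^{n-1}}|\ip\xi\theta|\,d\nu(\theta)
\end{equation}
for a finite positive measure $\nu$ (see \cite{SchneiderWieacker1997}, \cite{Schneider2001}). In geometric terms, the polar of the intersection body, which is the isoperimetrix of the space up to a dilation, has to be a zonoid.

Schneider and Wieacker \cite{SchneiderWieacker1997} showed that the Holmes--Thompson area of hypersurfaces, the main alternative to the Busemann area, has a Crofton measure in every normed space. The Busemann area behaves differently when $n\ge3$. Schneider \cite{Schneider2001} proved that each Banach--Mazur neighborhood of $\ell_2^n$ contains spaces in which it has no Crofton measure, as well as non-Euclidean spaces in which it has one. For $n=3$ and for large $n$ he also found a nonempty open set of spaces of the first kind. He conjectured that this is the generic situation: there should be no Crofton measure for a dense open set of $n$-dimensional spaces (see \cite{Schneider2001} and the survey \cite{Schneider2006a}). Further examples, among bodies of revolution in dimensions four and six, were given by Alfonseca \cite{Alfonseca2013}. To our knowledge the conjecture has remained open in every dimension $n\ge 3$.

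Our main result, Theorem \ref{main}, is that $N_K$ fails to embed into $L_1$ for {\it every} origin-symmetric convex polytope $K$ of dimension $n\ge3$. The failure already occurs on a three-dimensional subspace. Schneider's conjecture follows, and it holds simultaneously for all the volumes $\beta_k$ with $2\le k\le n-1$ (Theorem \ref{generic}). These volumes also have no Crofton measure in the Hilbert geometry of any polytope (Corollary \ref{hilbert}).

The method comes from Kalton and Zymonopoulou \cite{KaltonZymonopoulou}. A special case of their Theorem 5.3 says that if $\R\oplus_2Y$ embeds into $L_p$, where $0<p\le1$, then $Y$ embeds into $L_{p+1}$. They rescale one summand and take the Mellin transform in the scale. This produces a mixed moment $\int|f|^{w}|g|^z$, which is then read as an embedding of $Y$ into $L_z$ after a change of density. By letting $z\to2$ they also recover a case of Koldobsky's second derivative test \cite{Koldobsky1998}.

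We use this argument without any direct sum, at a single point where the norm need not be differentiable. It shows that for a subspace of $L_1$ the even part of the second order term in a one-sided expansion of the norm is always a quadratic form. For a polytope $K$ we expand $N_K$ at a vector orthogonal to an $(n-2)$-dimensional face of $K$. There the second order term is piecewise rational, and one of the pieces has a double pole.

In the last section we ask how far the topology in the conjecture can be strengthened. The conjecture remains true in the $C^2$ topology, and it is false in the $C^{2,\alpha}$ topology for every $0<\alpha<1$ (Theorem \ref{smooth}). This part uses Fourier multipliers and is independent of the result on polytopes.

\section{Crofton measures}

From now on $n\ge3$, and a {\it body} is an origin-symmetric compact convex set with nonempty interior. Embeddings are isometric. If $W$ is a subspace, $N_{K\cap W}$ is the norm on $W$ obtained by regarding $K\cap W$ as a body in $W$. The number $\Phi_K(\xi)$ is the density at $0$ of the image of Lebesgue measure on $K$ under the map $x\mapsto\ip x\xi$. Hence, for invertible $T$,
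\begin{equation}\label{linear}
N_{TK}(\xi)=|\det T|^{-1}N_K(T^*\xi).
\end{equation}

We begin with a standard compactness fact.

\begin{lm}\label{closed} A norm on $\R^n$ which is a pointwise limit of norms embedding into $L_1$ also embeds into $L_1$.\end{lm}

\begin{proof} If $\nu$ represents a norm $N$ as in \eqref{levy}, then $\nu(S^{n-1})\le\sum_jN(e_j)$, where $(e_j)$ is the canonical basis. So the representing measures have a weakly convergent subsequence.\end{proof}

The next Proposition is known in the translation invariant case \cite{SchneiderWieacker1997}. We prove it in a form which also covers Hilbert geometries. Let $D\subset\R^n$ be open and convex, and let $(K_x)_{x\in D}$ be a continuous family of bodies. For $M\subset D$ lying in a translate of $E$ put
$$\beta_k(M)=\int_M\frac{\kappa_k}{\vol_k(K_x\cap E)}\,dx,$$
and define Crofton measures by requiring \eqref{crofton} for $M\subset D$.

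\begin{prop}\label{reduction} Let $1\le k\le n-1$, and suppose $\beta_k$ has a Crofton measure $\mu$. Then $N_{K_x\cap W}$ embeds into $L_1$ for every $x\in D$ and every subspace $W$ of dimension $k+1$.\end{prop}

\begin{proof} For $0\ne\xi\in W$ define $T_\xi:\R^n\to\R\times W^\perp$ by $T_\xi y=(\ip y\xi,Qy)$, where $Q$ is the orthogonal projection onto $W^\perp$. The kernel of $T_\xi$ is $W\cap\xi^\perp$, and its Jacobian on the orthogonal complement of the kernel is $|\xi|$.

Let $B\subset D$ be a closed Euclidean ball. For almost every $s$ the set $B\cap T_\xi^{-1}(s)$ is empty or $k$-dimensional. Apply \eqref{crofton} to this set and integrate in $s$. Tonelli's theorem gives
$$\kappa_k\int_BN_{K_y\cap W}(\xi)\,dy=\int\vol_{n-k}(F\cap B)\,|\det(T_\xi|_{F})|\,d\mu(F).$$
Here the determinant is taken on the direction space of $F$, in orthonormal bases. It is linear in $\xi$, so the left-hand side is a norm which embeds into $L_1$. Divide by $\vol_n(B)$, shrink $B$ to $x$, and use Lemma \ref{closed}.\end{proof}

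Conversely, suppose \eqref{levy} holds. Choosing a direction $\theta$ according to $\kappa_{n-1}\nu$, and a line with that direction according to Lebesgue measure on $\theta^\perp$, gives a Crofton measure for the Busemann area of $(\R^n,\|\cdot\|)$.

\section{Mellin transforms and second order expansions}

In this section $N(\xi)=\int|\ip\xi\theta|\,d\nu(\theta)$ is any norm on a finite-dimensional space which embeds into $L_1$, and $e\neq0$ is a fixed vector. Let $U$ be the set of all $\eta$ for which there are real numbers $a(\eta)$ and $q(\eta)$ with
\begin{equation}\label{expansion}
\frac{N(e+t\eta)+N(e-t\eta)}2=N(e)+a(\eta)t+q(\eta)t^2+o(t^2),\qquad t\downarrow0.
\end{equation}
We allow $a(\eta)>0$, so $N$ may have a corner at $e$. Put $\Omega=\{\theta:\ \ip e\theta\neq0\}$ and consider the mixed moments
$$I_z(\eta)=\int_\Omega|\ip\eta\theta|^z\,|\ip e\theta|^{1-z}\,d\nu(\theta).$$

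\begin{lm}\label{mellin} If $\eta\in U$, then $I_z(\eta)<\infty$ for $1<z<2$, and
$$\lim_{z\uparrow2}\,(2-z)I_z(\eta)=2q(\eta).$$\end{lm}

\begin{proof} Let $f(\theta)=|\ip e\theta|$ and $g(\theta)=|\ip\eta\theta|$. The left-hand side of \eqref{expansion} equals
$$\int\max\{f,tg\}\,d\nu=N(e)+t\int_{\{f=0\}}g\,d\nu+R(t),\qquad R(t)=\int_\Omega(tg-f)_+\,d\nu.$$
We have $0\le R(t)\le tN(\eta)$, and $R(t)/t\to0$ as $t\downarrow0$ by dominated convergence. Comparing with \eqref{expansion}, we get $a(\eta)=\int_{\{f=0\}}g\,d\nu$ and
$$R(t)=q(\eta)t^2+o(t^2).$$
Thus the Mellin transform of $R$ converges for $1<z<2$. By Tonelli's theorem it is
$$\int_0^\infty t^{-1-z}R(t)\,dt=\int_\Omega\int_{0}^\infty t^{-1-z}(tg-f)_+\,dt\,d\nu=\frac{I_z(\eta)}{z(z-1)}.$$
Fix $\delta>0$ and let $z\uparrow2$. The part of the first integral over $(\delta,\infty)$ stays bounded, while $(2-z)\int_0^\delta t^{1-z}\,dt\to1$. Since $R(t)/t^2$ is uniformly close to $q(\eta)$ on $(0,\delta)$ when $\delta$ is small, the Lemma follows.\end{proof}

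\begin{prop}\label{test} On $U$, the function $q$ agrees with a quadratic form.\end{prop}

\begin{proof} Let $Y$ be the linear span of $U$. For $1<z<2$ put
$$p_z(\eta)=\Bigl(\frac{2-z}2\,I_z(\eta)\Bigr)^{1/z}.$$
This is the norm of the function $\ip\eta\cdot$ in $L_z(\Omega)$ for the measure $\frac{2-z}{2}|\ip e\theta|^{1-z}d\nu$. By Lemma \ref{mellin} it is a finite seminorm on $Y$, and $p_z(\eta)^2\to q(\eta)$ for $\eta\in U$ as $z\uparrow2$.

Since $U$ contains a basis of $Y$, the seminorms $p_z$ are uniformly Lipschitz for $z$ near $2$. Along some sequence $z\uparrow2$ they therefore converge to a seminorm $p$ on $Y$, and $p^2=q$ on $U$. For real $u,v$ and $1<z<2$ we have
$$|u+v|^z+|u-v|^z\le2(u^2+v^2)^{z/2}\le2|u|^z+2|v|^z.$$
Integrating and passing to the limit,
$$p(\eta+\zeta)^2+p(\eta-\zeta)^2\le2p(\eta)^2+2p(\zeta)^2,\qquad\eta,\zeta\in Y.$$
The same inequality for the pair $\eta+\zeta$, $\eta-\zeta$ gives the reverse one. So $p$ satisfies the parallelogram law, and $p^2$ is a quadratic form.\end{proof}

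\section{Sections of polytopes}\label{sections}

Let the body $K$ be a polytope, and write $\Phi=\Phi_K$. This function is positive and continuous away from the origin. Fix a face $G$ of $K$ of dimension $n-2$. Its affine hull misses the origin, so its linear span is a hyperplane $H=e^\perp$, where $|e|=1$. We study $\Phi$ near $e$.

\begin{lm}\label{first} For $\eta\in H$ the limit
$$\Phi_1(\eta)=\lim_{t\downarrow0}\frac{\Phi(e+t\eta)-\Phi(e)}t$$
exists. The function $h(\eta)=-\Phi_1(\eta)-\Phi_1(-\eta)$ is a norm on $H$, of class $C^1$ on $H\setminus\{0\}$.\end{lm}

\begin{proof} The map $x\mapsto x-t\ip x\eta e$ takes $H$ onto $(e+t\eta)^\perp$ and has Jacobian $|e+t\eta|$. In polar coordinates on $H$, with unit sphere $S_H$, we obtain
$$\Phi(e+t\eta)=\frac1{n-1}\int_{S_H}\|x-t\ip x\eta e\|^{1-n}\,dx.$$
Let $D_x(y)$ be the one-sided derivative of $\|\cdot\|$ at $x$ in the direction $y$. By dominated convergence $\Phi_1(\eta)$ exists and equals $-\int_{S_H}\|x\|^{-n}D_x(-\ip x\eta e)\,dx$. Hence
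$$h(\eta)=\int_{S_H}|\ip x\eta|\,w(x)\,dx,\qquad w(x)=\|x\|^{-n}\bigl(D_x(e)+D_x(-e)\bigr).$$
The function $w$ is bounded, and it is nonnegative by convexity.

The two facets containing $G$ lie in hyperplanes $\ip{u_1}\cdot=1$ and $\ip{u_2}\cdot=1$, and $u_1-u_2$ is a nonzero multiple of $e$. If $x$ is in the cone generated by $G$, then $D_x(y)\ge\max_i\ip{u_i}y$, so
$$D_x(e)+D_x(-e)\ge|u_1-u_2|>0.$$
This cone has interior points in $H$, so $h$ is a norm. Finally, for $\eta\neq0$ the set $S_H\cap\eta^\perp$ has measure zero. By dominated convergence again, $h$ has the continuous gradient $\int_{S_H}\operatorname{sgn}\ip x\eta\,x\,w(x)\,dx$.\end{proof}

We also need the algebraic form of the expansion. Triangulate $K$, and let $V$ consist of the origin and all vertices of the triangulation. The nonzero differences $v-v'$, with $v,v'\in V$, which belong to $H$ span finitely many distinct lines $\R d_1,\ldots,\R d_m$. Since $\dim H\ge2$, we can fix a two-dimensional subspace $L\subset H$ on which the forms $\ip{d_j}\cdot$ are nonzero and pairwise non-proportional; almost every $L$ will do. Put
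$$P(\eta)=\prod_{j=1}^m\ip{d_j}\eta,\qquad\eta\in L.$$
The polynomial $P$ has no repeated factor. The components of $\{\eta\in L:\ P(\eta)\ne0\}$ will be called {\it sectors}.

\begin{lm}\label{second} If $\eta\in L$ and $P(\eta)\neq0$, there is a number $\Phi_2(\eta)$ such that
$$\Phi(e+t\eta)=\Phi(e)+\Phi_1(\eta)t+\Phi_2(\eta)t^2+O(t^3),\qquad t\downarrow0.$$
On each sector, $P\Phi_1$ and $P\Phi_2$ agree with real polynomials.\end{lm}

\begin{proof} Let $S$ be a simplex with vertices $v_0,\ldots,v_n$, and suppose the numbers $\ip{v_i}\xi$ are distinct. By the formula of Curry and Schoenberg \cite{CurrySchoenberg1966}, the image of Lebesgue measure on $S$ under $x\mapsto\ip x\xi$ has a continuous density, whose value at $0$ is
\begin{equation}\label{spline}
n\vol_n(S)\sum_{i=0}^n\frac{\ip{v_i}\xi_+^{n-1}}{\prod_{j\ne i}\ip{v_i-v_j}\xi}.
\end{equation}
If $\xi$ separates the points of $V$, then $\Phi(\xi)$ is the sum of \eqref{spline} over the simplices of the triangulation.

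Let $\eta$ belong to a sector $C$, and let $\xi=e+t\eta$ with $t>0$ small. Then $\xi$ separates the points of $V$. For $v\in V$, the sign of $\ip v\xi$ is that of $\ip ve$ if $v\notin H$, and that of $\ip v\eta$ if $v\in H$. As $0\in V$, in both cases this sign depends only on $C$. So $\Phi(e+t\eta)$ is a linear combination, with coefficients depending only on $C$, of the terms
$$\frac{\ip{v_i}{e+t\eta}^{n-1}}{\prod_{j\ne i}\ip{v_i-v_j}{e+t\eta}}.$$

Expand such a term in a Laurent series in $t$. If $v_i-v_j\notin H$, the reciprocal of the corresponding factor is a power series whose coefficients are polynomials in $\eta$. If $v_i-v_j\in H$, the factor is $t\ip{v_i-v_j}\eta$. For fixed $i$ the vectors $v_i-v_j$ are linearly independent, so those in $H$ are multiples of {\it different} vectors among $d_1,\ldots,d_m$. It follows that each Laurent coefficient of the term becomes a polynomial in $\eta$ after multiplication by $P$.

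The same is then true of the Laurent coefficients of the sum. Since $\Phi$ is continuous at $e$, the negative powers of $t$ cancel in the sum and the constant term is $\Phi(e)$.\end{proof}

\section{Embedding intersection bodies into $L_1$}

\begin{Thm}\label{main} Let $K$ be an origin-symmetric convex polytope of dimension $n\ge3$. Then $(\R^n,N_K)$ has a three-dimensional subspace which does not embed into $L_1$. In particular, the polar of the intersection body of $K$ is not a zonoid.\end{Thm}

\begin{proof} We keep the notation of Section \ref{sections}. Suppose the restriction of $N_K$ to $\R e+L$ embeds into $L_1$, and put $c=\Phi(e)>0$. If $\eta$ lies in a sector, Lemma \ref{second} gives
$$N_K(e+t\eta)=\frac1c-\frac{\Phi_1(\eta)}{c^2}\,t+\frac{\Phi_1(\eta)^2-c\,\Phi_2(\eta)}{c^3}\,t^2+O(t^3).$$
The vector $-\eta$ lies in a sector too. Hence \eqref{expansion} holds for $\eta$, with
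\begin{equation}\label{q}
2c^3q(\eta)=\Phi_1(\eta)^2+\Phi_1(-\eta)^2-c\bigl(\Phi_2(\eta)+\Phi_2(-\eta)\bigr).
\end{equation}
By Proposition \ref{test}, $q$ is the restriction of a quadratic form.

Fix a sector $C$. By Lemma \ref{second} there are real polynomials $A_+,A_-,B$ on $L$ such that
$$\Phi_1(\pm\eta)=\frac{A_\pm(\eta)}{P(\eta)},\qquad\Phi_2(\eta)+\Phi_2(-\eta)=\frac{B(\eta)}{P(\eta)},\qquad\eta\in C.$$
Multiplying \eqref{q} by $P^2$ we get
$$A_+^2+A_-^2=P\,(2c^3qP+cB).$$
This polynomial identity holds on $C$, and so on all of $L$. Thus $A_+$ and $A_-$ vanish on each of the lines on which $P$ vanishes. Since $P$ is a product of non-proportional linear forms, it divides both $A_+$ and $A_-$.

It follows that the norm $h$ of Lemma \ref{first} is a polynomial on $C$. Being positively homogeneous of degree one, it is linear on $C$. This holds for every sector, so the gradient of $h|_L$ takes only finitely many values on a dense subset of $L$. The gradient is continuous on the connected set $L\setminus\{0\}$, and so it is constant. Then $h$ is linear on $L$, which is impossible for a norm.\end{proof}

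For the cube $K=[-\frac12,\frac12]^3$ the obstruction can be written out. If $\xi_1,\xi_2,\xi_3>0$ satisfy the triangle inequalities, then
$$N_K(\xi)=\frac{4\xi_1\xi_2\xi_3}{2(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)-\xi_1^2-\xi_2^2-\xi_3^2},$$
and otherwise $N_K(\xi)=\max_j\xi_j$. Take $e=(1,1,0)$ and $\eta=(u,-u,v)$. Then $q(\eta)=0$ for $|v|\le2|u|$, while $q(\eta)=(v^2-4u^2)^2/(16v^2)$ for $|v|>2|u|$.

The case $k=n-1$ of the next Theorem is Schneider's conjecture.

\begin{Thm}\label{generic} Let $n\ge3$. The Banach--Mazur compactum of $n$-dimensional normed spaces has a dense open subset $\mathcal G$, containing all polyhedral spaces, with the following property. If $X\in\mathcal G$ and $2\le k\le n-1$, then the Busemann volume $\beta_k$ of $X$ has no Crofton measure.\end{Thm}

\begin{proof} Consider the set of bodies $K$ such that, for each $2\le k\le n-1$, there is a subspace $W$ of dimension $k+1$ for which $N_{K\cap W}$ does not embed into $L_1$. This set is invariant under linear isomorphisms by \eqref{linear}, so it defines a subset $\mathcal G$ of the compactum. Since $N_{K\cap W}$ depends continuously on $K$, Lemma \ref{closed} shows that $\mathcal G$ is open. Sections of polytopes are polytopes, so by Theorem \ref{main} $\mathcal G$ contains all polyhedral spaces and is dense. The last assertion is Proposition \ref{reduction}.\end{proof}

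Schneider \cite{Schneider2006b} constructed a Crofton measure for the Holmes--Thompson area in the Hilbert geometry of an arbitrary polytope. His theorem has no counterpart for the Busemann volumes.

\begin{cor}\label{hilbert} Let $D$ be the interior of a convex polytope in $\R^n$, not necessarily symmetric, equipped with its Hilbert metric. If $2\le k\le n-1$, then $\beta_k$ has no Crofton measure.\end{cor}

\begin{proof} The tangent norm at $x\in D$ is $y\mapsto\frac12(g_x(y)+g_x(-y))$, where $g_x$ is the Minkowski functional of $D-x$. It is polyhedral and depends continuously on $x$. Apply Proposition \ref{reduction} and Theorem \ref{main}.\end{proof}

\section{Smooth norms}

We write $\hat f(x)=\int f(\xi)e^{-i\ip x\xi}\,d\xi$, and we use three standard facts (see \cite{Koldobsky2005}, Chapter 3 and Theorem 6.10). First, for every body $K$,
\begin{equation}\label{fourier}
(\|\cdot\|^{1-n})^\wedge=\pi(n-1)\Phi_K.
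\end{equation}
Second, a norm $N$ embeds into $L_1$ if and only if $\hat N\le0$ as a distribution on $\R^n\setminus\{0\}$. Third, if a homogeneous distribution is $C^\infty$ away from the origin, so is its Fourier transform.

The argument for the following Lemma goes back to de Leeuw and Mirkil \cite{deLeeuwMirkil1964}.

\begin{lm}\label{dlm} Let $N$ be a norm on a finite-dimensional Euclidean space $H$, and suppose $N^2$ is not a quadratic form. Then the real linear functional
$$\Lambda(\psi)=\int_HN(\eta)^2\hat\psi(\eta)\,d\eta$$
is unbounded on the set of real $\psi\in C_c^\infty(H)$ with $\|D^2\psi\|_\infty\le1$.\end{lm}

\begin{proof} Otherwise the Hahn--Banach and Riesz theorems give finite signed measures $\mu_{ij}$ with $\Lambda(\psi)=\sum_{i,j}\int\partial_i\partial_j\psi\,d\mu_{ij}$. Inverting the Fourier transform, we get $N(\eta)^2=\sum_{i,j}\eta_i\eta_jm_{ij}(\eta)$ with continuous functions $m_{ij}$. Replace $\eta$ by $t\eta$, divide by $t^2$ and let $t\to0$. This shows that $N^2$ is a quadratic form.\end{proof}

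Next we need a H\"older version of the algebras of Calder\'on and Zygmund \cite{CalderonZygmund1956}. Fix $0<\alpha<1$. Let $\mathcal A$ be the space of bounded measurable functions $m$ on $\R^n$, positively homogeneous of degree $0$, whose inverse Fourier transform $k$ is locally of class $C^\alpha$ away from the origin. Then $k$ is homogeneous of degree $-n$, and $\mathcal A$ is complete for the norm
$$\|m\|_{\mathcal A}=\|m\|_\infty+\|k\|_{C^\alpha(S^{n-1})}.$$
It contains the constants and the functions $\xi_j/|\xi|$.

\begin{lm}\label{algebra} $\mathcal A$ is an algebra, and $\|m_1m_2\|_{\mathcal A}\le C\|m_1\|_{\mathcal A}\|m_2\|_{\mathcal A}$ with $C=C(n,\alpha)$.\end{lm}

\begin{proof} Let $\|m\|_{\mathcal A}\le1$. Write $k=k'+k''$ with $k'=\chi k$, where $\chi$ is a fixed smooth function, equal to $1$ near $0$ and supported in $\{|x|\le1/4\}$. Each derivative of $\widehat{k'}=(2\pi)^{-n}\hat\chi*m$ is bounded independently of $m$. By homogeneity, $|k''(x)|\le C(1+|x|)^{-n}$, and
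$$|k''(x+y)-k''(x)|\le C|y|^\alpha(1+|x|)^{-n-\alpha},\qquad |x|\ge2|y|.$$
Since $k''$ vanishes near $0$, these estimates give
\begin{equation}\label{tail}
\|k''\|_2+\|k''\|_{C^\alpha(\R^n)}\le C,\qquad\|k''(\cdot+y)-k''\|_1\le C|y|^\alpha,\quad y\in\R^n.
\end{equation}

Let $\varphi$ be a Schwartz function with integral zero. The bounds on $\widehat{k'}$ control $\|k'*\varphi\|_1$, and \eqref{tail} controls $\|k''*\varphi\|_1$. By homogeneity, $\|k*\varphi_t\|_1\le C(\varphi)$ for all dilates $\varphi_t=t^{-n}\varphi(\cdot/t)$.

The $C^\alpha$ norm of a function $f$ is equivalent to $\sup_{j\ge0}2^{j\alpha}\|\Delta_jf\|_\infty$, where the $\Delta_jf$ are its Littlewood--Paley pieces (\cite{Stein1993}, Chapter VI, \S5.3). Choose $\varphi$ so that $\Delta_jf=\varphi_{2^{-j}}*\Delta_jf$ for $j\ge1$. Then $\|\Delta_j(k*f)\|_\infty\le C\|\Delta_jf\|_\infty$ for $j\ge1$ and $f\in L_2$, while $\|\Delta_0(k*f)\|_\infty\le C\|f\|_2$. Hence
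\begin{equation}\label{holder}
\|k*f\|_{C^\alpha(\R^n)}\le C\bigl(\|f\|_{C^\alpha(\R^n)}+\|f\|_2\bigr).
\end{equation}

Now let $m_1,m_2$ have norm at most one. The inverse transform of $m_1m_2$ is
$$k_1*k_2''+k_1''*k_2-k_1''*k_2''+k_1'*k_2'.$$
The first two terms are bounded in $C^\alpha(\R^n)$ by \eqref{holder}, and the third by \eqref{tail}. The last one vanishes for $|x|>1/2$.\end{proof}

Let $\mathcal N$ be the set of norms on $\R^n$ which are of class $C^2$ away from the origin and whose unit spheres have positive curvature. We identify a norm with its restriction to $S^{n-1}$. Then $\mathcal N$ is open in the space of even functions in $C^2(S^{n-1})$.

\begin{Thm}\label{smooth} Let $n\ge3$.

(i) The norms for which the Busemann area has no Crofton measure form a dense open subset of $\mathcal N$ in the $C^2$ topology.

(ii) For each $0<\alpha<1$, the Busemann area has a Crofton measure for all norms in some $C^{2,\alpha}$ neighborhood of the Euclidean norm.\end{Thm}

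\begin{proof} (i) Openness follows from Lemma \ref{closed}. For density it is enough to approximate a non-Euclidean norm $\|\cdot\|\in\mathcal N$ of class $C^\infty$. Let $K$ be its unit ball, $\Phi=\Phi_K$ and $N=N_K$. By \eqref{linear} every Euclidean norm has the form $N_{\mathcal E}$ for an ellipsoid $\mathcal E$, and by \eqref{fourier} $N_K$ determines $K$. So $N$ violates the parallelogram law. As $n\ge3$, there is a hyperplane $H=v^\perp$, with $|v|=1$, on which $N^2$ is not a quadratic form.

Given $\varepsilon>0$, Lemma \ref{dlm} provides a real $\psi\in C_c^\infty(H)$ with
\begin{equation}\label{choice}
\|D^2\psi\|_\infty\le\varepsilon,\qquad\hat N(v)-\frac2{n-1}\Lambda(\psi)>0.
\end{equation}
For small $t>0$ define a smooth, even, positively homogeneous function $\|\cdot\|_t$ by
$$\|y+v\|_t^{1-n}=\|y+v\|^{1-n}+t^2\psi(y/t),\qquad y\in H.$$
It agrees with $\|\cdot\|$ outside small cones around $\pm v$. For small $t$ its $C^2$ distance from $\|\cdot\|$ is at most $C(K)\varepsilon$. In particular it belongs to $\mathcal N$ if $\varepsilon$ is small. Let $\Phi_t$ and $N_t$ be the functions attached to its unit ball. We show that $\hat N_t(v)>0$ for small $t$, so that $N_t$ does not embed into $L_1$.

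Using the coordinates $x=\tau(y+v)$ on $K$ and integrating in $\tau$, we have for $\eta\in S_H$ and $s\in\R$
$$\Phi(\eta+sv)=\frac2{n-1}\int_{\{y\in H:\ \ip y\eta=-s\}}\|y+v\|^{1-n}\,dy.$$
The same formula for $\Phi_t$ gives
$$\Phi_t(\eta+tsv)=\Phi(\eta+tsv)+t^n\Psi(\eta,s),\qquad\Psi(\eta,s)=\frac2{n-1}\int_{\ip y\eta=-s}\psi(y)\,dy.$$
Put $M_t=N_t-N$. Then, as $t\to0$,
\begin{equation}\label{blowup}
t^{-n}M_t(\eta+tsv)\longrightarrow-N(\eta)^2\Psi(\eta,s),
\end{equation}
uniformly in $(\eta,s)$, together with all derivatives in $s$. All these functions vanish for $s$ outside a fixed bounded interval.

The function $M_t$ is smooth away from the origin, is homogeneous, and vanishes in cones around $\pm v$. So its partial Fourier transform $\int M_t(y+\sigma v)e^{-i\sigma\tau}\,d\sigma$ decreases rapidly in $y\in H$, uniformly for $\tau$ near $1$. We may therefore compute $\hat M_t(v)$ by setting $\tau=1$ and integrating over $H$. The substitution $y=r\eta/t$, $\sigma=rs$ gives
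$$\hat M_t(v)=\int_{S_H}\int_0^\infty r^n\int_{\R}t^{-n}M_t(\eta+tsv)e^{-irs}\,ds\,dr\,d\eta.$$
The inner integral decreases faster than any power of $r$, uniformly in $\eta$ and in small $t$. Also $\int\Psi(\eta,s)e^{-irs}\,ds=\frac2{n-1}\hat\psi(-r\eta)$. By \eqref{blowup} and dominated convergence,
$$\lim_{t\to0}\hat M_t(v)=-\frac2{n-1}\int_{S_H}\int_0^\infty r^nN(\eta)^2\hat\psi(-r\eta)\,dr\,d\eta=-\frac2{n-1}\Lambda(\psi).$$
Together with \eqref{choice}, this proves (i).

(ii) Let $\|\cdot\|$ be of class $C^{2,\alpha}$, and put $m_j=|\xi|^2\partial_j\Phi_K$. This function is homogeneous of degree $0$. It is bounded by a multiple of the $C^1$ norm of $\|\cdot\|^{1-n}$ on the sphere, because on $S^{n-1}$ the function $(n-1)\Phi_K$ is the spherical Radon transform of $\|\cdot\|^{1-n}$. By \eqref{fourier} the inverse Fourier transform of $m_j$ is a constant multiple of the Laplacian of $x_j\|x\|^{1-n}$. So $m_j\in\mathcal A$, and $m_j$ is a bounded linear function of $\|\cdot\|^{1-n}\in C^{2,\alpha}(S^{n-1})$.

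By Euler's identity,
$$m_0:=|\xi|\Phi_K=-\sum_{j=1}^n\frac{\xi_j}{|\xi|}\,m_j.$$
By Lemma \ref{algebra}, $m_0$ belongs to $\mathcal A$ and depends continuously on the norm. For the Euclidean norm it is a nonzero constant, so it is invertible in $\mathcal A$ for all nearby norms. Hence
$$\partial_jN_K=-m_0^{-2}m_j$$
belongs to $\mathcal A$ and varies continuously near the Euclidean norm.

The Fourier transform of $\partial_jN_K$ is $ix_j\hat N_K$. Thus $\hat N_K$ is a continuous homogeneous function away from the origin, and its restriction to the sphere varies continuously in $C(S^{n-1})$. For the Euclidean norm this restriction is a negative constant. It therefore stays negative in a $C^{2,\alpha}$ neighborhood, and there $N_K$ embeds into $L_1$.\end{proof}

\end{document}
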